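\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title[Factorization of Spectral Triples over a Commutative Base]{Factorization of Spectral Triples over a Commutative Base: \\[2pt] Existence and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

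\begin{abstract}
We determine when a spectral triple is fibred over a classical manifold. A regular spectral triple factorizes over a closed Riemannian manifold, up to a canonical bounded term, if and only if the functions on the manifold act on it subject to a first order condition and the Clifford relations. From these algebraic identities we construct a locally trivial Hilbert bundle, a family of spectral triples on its fibres and a connection. We prove that these data are unique and that, over a spin$^c$ base, they exhibit the given triple as an unbounded Kasparov product. No group action and no finiteness of the fibres is assumed. The manifold need not be given either: we reconstruct it from any finitely generated commutative algebra satisfying the same identities. As applications we decompose the inner fluctuations and compute the leading behaviour of the heat trace by integration along the fibres.
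\end{abstract}

\maketitle
\tableofcontents
\parskip 0.5ex

\section{Introduction}

In this paper we characterize the spectral triples which factorize smoothly over a classical Riemannian manifold, and we recover the factors from the spectral triple. The fibres are noncommutative spaces of arbitrary dimension, and they are not required to have any symmetry.

The problem comes from gauge theory. Brain, Mesland and van Suijlekom \cite{BMS} asked when the unitary group and the inner fluctuations of a spectral triple $(\A,\h,D)$ are the gauge transformations and the fields of a bundle over an ordinary manifold $M$. They showed that this happens whenever $D$ is an unbounded Kasparov product $S\otimes 1+1\otimes_\n D_M$. Here $D_M$ is the Dirac operator of $M$, while $S$ is a vertical operator and $\n$ a connection on a Hilbert bundle. They took the existence of the factorization as a hypothesis, and verified it for almost-commutative examples, the noncommutative torus and the noncommutative Hopf fibration.

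The problem of \emph{composing} given cycles is by now well understood \cite{Kuc,Mes,KL,MR,LM}; the case of a family of spectral triples is treated in \cite{DR}. The problem of \emph{decomposing} a given operator has been solved in situations where extra structure supplies the fibres in advance. This structure is a circle or torus action in \cite{DS,FR}, and a principal action of a compact Lie group in the work of \'Ca\'ci\'c and Mesland \cite{CM}. It is a classical fibration or a toric deformation in the work of Kaad and van Suijlekom \cite{KS1,KS2,KS3}, who found that a bounded curvature term has to be allowed in the product formula. For a general real spectral triple, van Suijlekom \cite{Sui} obtained an upper semicontinuous bundle of $C^*$-algebras, but no decomposition of $D$. The closest results which start from axioms are the reconstruction theorem of Connes \cite{Con} and its almost-commutative version due to \'Ca\'ci\'c \cite{Cac}. Both assume that the smooth vectors form a finitely generated projective module over the base, which excludes fibres of positive dimension.

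If $D$ is a product as above, then $C^\infty(M)$ acts on $\h$ and one has
\begin{equation}\label{eq:intro1}
[f,a]=0,\qquad [[D,f],a]=0,\qquad [[D,f],h]=0,\qquad [D,f]^2=-g(df,df)
\end{equation}
for $a\in\A$ and $f,h\in C^\infty(M)$. Our main result is that, when $\A$ and $C^\infty(M)$ satisfy Connes' regularity condition, \emph{these necessary conditions are also sufficient} (Theorems~\ref{thm:iff} and~\ref{thm:KK}). They force $\h$ to be the space of $L^2$-sections of a locally trivial Hilbert bundle $W\to M$, and they force a unique decomposition
\begin{equation}\label{eq:intro2}
D=S-i\sum_j c(e_j)\n_{e_j}+\Phi .
\end{equation}
In this formula $c$ is a Clifford action of $M$ and $\n$ is a Clifford connection. The family $S$ defines a spectral triple on every fibre of $W$, and $\Phi$ is a bounded term of Clifford degree at least two. The commutator $[\n,S]$ is bounded relative to $S$, so that the estimate which is a hypothesis in \cite{KL} is here a conclusion. When $M$ is spin$^c$, eq.~\eqref{eq:intro2} says that $D-\Phi$ is the tensor sum of the vertical operator and $D_M$, and this sum represents their Kasparov product.

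The manifold can also be removed from the hypotheses. Suppose only that $\B$ is the algebra of smooth functions of finitely many commuting self-adjoint operators, and replace the last identity in \eqref{eq:intro1} by $[D,f]^2\in\B$. We construct a canonical Riemannian manifold, densely immersed in the spectrum of $\B$, over which \eqref{eq:intro2} holds (Theorem~\ref{thm:base} and Corollary~\ref{cor:general}). For a toric noncommutative manifold it is the space of principal orbits.

Several ingredients of the proof are borrowed. In finite rank, \eqref{eq:intro2} is the correspondence between Dirac operators and Clifford superconnections \cite[Ch.~3]{BGV}, and its classical infinite rank model is Bismut's superconnection \cite{Bis}. The condition $[D,f]^2\in\B$ is the Dirac type condition of \cite{Cac}; related algebras of functions describe submetries in Riemannian geometry \cite{MeRa}. Producing charts by integrating derivations is an idea of Connes \cite{Con}, and trivializing a fibration by horizontal flows goes back to Ehresmann. The main new difficulty is that the hypotheses are inequalities on the single Hilbert space $\h$, whereas the conclusions concern unbounded operators on individual fibres, which have measure zero. We pass from the former to the latter by localizing vectors of frequency $\lambda$ at the scale $1/\lambda$ on the base.

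The form of the conclusion cannot be improved to that of \cite{BMS}: by uniqueness, neither $\Phi=0$ nor $[\n,S]=0$ can be arranged in general. When the spectrum of $\B$ is singular we make no assertion over its singular set, and the statement in KK-theory is proved for closed bases only.

We proceed as follows. Section~\ref{sect:base-alg} contains the definitions and the basic commutator estimates. In Section~\ref{sect:manifold} we construct the base manifold, and in Section~\ref{sect:bundle} the bundle, the connection and the vertical operator. Section~\ref{sect:KK} treats the Kasparov product and its consequences for gauge theory. Section~\ref{sect:ex} contains examples.

\subsubsection*{Notation and terminology}
A spectral triple $(\A,\h,D)$ consists of a unital $*$-algebra $\A$ of bounded operators on $\h$ and a self-adjoint operator $D$ with compact resolvent, having bounded commutators with $\A$. It may be even or odd; in the even case all algebras act by even operators. We write $[\cdot,\cdot]$ for the ordinary commutator, $\{\cdot,\cdot\}$ for the anticommutator, and $c(df):=i[D,f]$. The symbols $\lesssim$ and $\asymp$ denote inequality and equivalence up to constants. The letters $k,l,m$ denote non-negative integers. Manifolds are second countable and without boundary, and their components may have different dimensions. We identify vectors with covectors by means of the metric $g$.

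\section{Base Algebras and Smooth Factorizations}\label{sect:base-alg}

In this section we formulate the hypotheses and the conclusion of the factorization theorem. We begin with four lemmas on the Sobolev scale of a fixed spectral triple $(\A,\h,D)$.

\subsection{Operators of finite order}
Put $\Lambda=(1+D^2)^{1/2}$, $\h^\infty=\bigcap_m\Dom\Lambda^m$ and $\|u\|_s=\|\Lambda^su\|$, and let $\h^s$ be the corresponding completion. Let $\h_\lambda$ be the spectral subspace of $\Lambda$ for $[1,\lambda]$. We denote by $\op^k$ the space of operators $P$ on $\h^\infty$ such that $\|Pu\|_s\lesssim\|u\|_{s+k}$ for every $s\in\R$. Such an operator has a formal adjoint $P^\dagger\in\op^k$. Conversely, by duality and interpolation, an operator with a formal adjoint lies in $\op^k$ if both satisfy these estimates for $s=0,1,2,\ldots$. The usual Littlewood--Paley argument gives a still weaker criterion.

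\begin{lem}\label{lem:LP}
Let $P$ and $P^\dagger$ be formally adjoint operators on $\h^\infty$. Suppose that
\[
\|Pu\|_m+\|P^\dagger u\|_m\le C_m\lambda^{m+k}\|u\|\qquad(u\in\h_\lambda,\ \lambda\ge1)
\]
for all $m$. Then $P\in\op^k$, with bounds depending only on the constants $C_m$.
\end{lem}

\begin{proof}
Let $E_j$ be the spectral projection of $\Lambda$ for $[2^j,2^{j+1})$. The hypothesis on $P$ gives $\|E_iPE_j\|\lesssim 2^{jk}2^{-m(i-j)}$, and that on $P^\dagger$ gives $\|E_iPE_j\|\lesssim 2^{ik}2^{-m(j-i)}$. Since $m$ is arbitrary, $2^{is}\|E_iPE_j\|2^{-j(s+k)}\lesssim2^{-|i-j|}$ for each $s$. Now apply Schur's test.
\end{proof}

\begin{lem}\label{lem:exp}
Let $x_1,\ldots,x_N\in\op^0$ be commuting self-adjoint operators. Suppose that each $c(dx_j)$ lies in $\op^0$ and commutes with all $x_k$. Then, for $\xi\in\R^N$,
\begin{gather}
e^{-i\xi\cdot x}De^{i\xi\cdot x}=D+\sum\nolimits_j\xi_jc(dx_j),\label{eq:conj}\\
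\|e^{i\xi\cdot x}u\|_m\lesssim\|u\|_m+|\xi|^m\|u\|.\label{eq:mod}
\end{gather}
For $f\in C^\infty(\R^N)$ we have $f(x)\in\op^0$ and $c(df(x))=\sum_j(\partial_jf)(x)\,c(dx_j)$.
\end{lem}

\begin{proof}
The exponential series converges in each $\h^s$, and \eqref{eq:conj} follows by differentiating in $\xi$. Its $m$th power gives $\|D^me^{i\xi\cdot x}u\|\lesssim\sum_{l\le m}|\xi|^l\|u\|_{m-l}$, whence \eqref{eq:mod}. For the last statement, take $f$ compactly supported and use Fourier inversion.
\end{proof}

The next lemma replaces the calculus of principal symbols.

\begin{lem}\label{lem:symbol}
Let $f\in\op^0$ be self-adjoint, with $c(df)\in\op^0$ commuting with $f$. Let $P\in\op^1$ satisfy $[[P,f],f]=0$. Then $[P,f]\in\op^0$ and
\begin{equation}\label{eq:symbol}
\|[P,f]u\|\le\|P\|_{\h^1\to\h}\,\|c(df)u\|\qquad(u\in\h^\infty).
\end{equation}
\end{lem}

\begin{proof}
We have $i\lambda[P,f]=e^{-i\lambda f}Pe^{i\lambda f}-P$. By \eqref{eq:conj}, $\lambda^{-1}\|e^{i\lambda f}u\|_1\to\|c(df)u\|$ as $\lambda\to\infty$, which proves \eqref{eq:symbol}. For $u\in\h_\lambda$, two applications of \eqref{eq:mod} give $\lambda\|[P,f]u\|_m\lesssim\lambda^{m+1}\|u\|$. The same holds with $P^\dagger$ in place of $P$, so Lemma~\ref{lem:LP} applies.
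\end{proof}

We shall also use the following form of Nelson's commutator theorem ({\em cf}. \cite[\S X.5]{RS}).

\begin{lem}\label{lem:flow}
Let $L\in\op^1$ be skew-symmetric with $[D,L]\in\op^1$. Then $L$ generates a unitary group $e^{tL}$ which lies in $\op^0$, locally uniformly in $t$. For $u\in\h^\infty$ the map $t\mapsto e^{tL}u\in\h^\infty$ is smooth.
\end{lem}

\begin{proof}
Let $L_\lambda$ be the compression of $L$ to $\h_\lambda$, extended by zero. Since $[\Lambda^{2m},L]\in\op^{2m}$, we have $|\langle u,[\Lambda^{2m},L_\lambda]u\rangle|\le C_m\|u\|_m^2$ uniformly in $\lambda$. Gronwall's inequality gives $\|e^{tL_\lambda}u\|_m\le e^{C_m|t|}\|u\|_m$. Moreover $\|(L-L_\lambda)v\|_m\lesssim\lambda^{-1}\|v\|_{m+2}$. By Duhamel's formula, $e^{tL_\lambda}u$ therefore converges in $\h^\infty$, locally uniformly in $t$. The limit is a unitary group with the same bounds, and its orbits in $\h^\infty$ solve $\dot u=Lu$.
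\end{proof}

\subsection{Base algebras}
We now abstract the identities \eqref{eq:intro1}, keeping only the part of the regularity condition that will be used.

\begin{defn}\label{de:base}
A commutative $*$-algebra $\B$ of bounded operators on $\h$ is a {\bf base algebra} for $(\A,\h,D)$ if, for all $f\in\B$ and $a\in\A$:
\begin{enumerate}
\item[(B1)] $f$ and $[D,f]$ commute with $\A$ and with $\B$;
\item[(B2)] $[D,f]^2\in\B$;
\item[(B3)] $a$, $[D,a]$, $f$ and $[D,f]$ lie in $\op^0$, and $[D^2,[D,f]]\in\op^1$.
\end{enumerate}
It is {\bf finitely generated} if $\B=\{f(x_1,\ldots,x_N):f\in C^\infty(\R^N)\}$ for some self-adjoint elements $x_j$.
\end{defn}

Recall that an algebra is {\bf regular} if its elements and their commutators with $D$ lie in the domain of every power of $\delta=[|D|,\cdot]$. Any $T$ in these domains lies in $\op^0$ (see \cite[\S2]{Con}), and $[D^2,T]=\delta^2(T)+2\delta(T)|D|\in\op^1$. Thus \emph{condition} (B3) \emph{is automatic when $\A$ and $\B$ are regular}. By Lemma~\ref{lem:exp}, in the finitely generated case it is enough to check (B1) and (B3) on the generators, together with $\{[D,x_j],[D,x_k]\}\in\B$.

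Let $\B$ be a base algebra. By polarization,
\[
\Gamma(f,h):=\tfrac12\{c(df),c(dh)\}\in\B\qquad(f,h\in\B).
\]
Let $\Omega$ be the real span of the operators $h\,c(df)$ with $f,h\in\B$ self-adjoint. The {\bf horizontal derivative} along $\omega\in\Omega$ is the skew-symmetric operator
\[
L_\omega:=\tfrac i2\{D,\omega\}\in\op^1 .
\]

\begin{prop}\label{pr:comm}
Let $\omega,\omega'\in\Omega$, $a\in\A$ and $f=f^*\in\B$. Then:
\begin{enumerate}[(i)]
\item $[L_\omega,f]=\frac12\{\omega,c(df)\}\in\B$ and $L_{f\omega}=fL_\omega+\frac12c(df)\omega$;
\item $[L_\omega,a]$ and $[L_\omega,\omega']$ lie in $\op^0$;
\item $[D,L_\omega]$ and $[L_\omega,L_{\omega'}]$ lie in $\op^1$.
\end{enumerate}
\end{prop}

\begin{proof}
Statement (i) and the formula $[L_\omega,a]=\frac i2\{[D,a],\omega\}$ follow from (B1). Since $[D^2,h]=\{D,[D,h]\}$ for $h\in\B$, condition (B3) gives $[D,L_\omega]=\frac i2[D^2,\omega]\in\op^1$.

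Modulo $\op^0$, the operator $L_{hc(df)}$ equals $-\frac12h[D^2,f]$. To finish (ii) it is therefore enough to consider
\[
[[D^2,f],\omega']=[P,f],\qquad P:=[D^2,\omega']\in\op^1 .
\]
As $[[D^2,f],f]=-2\Gamma(f,f)$ commutes with $\omega'$, we have $[[P,f],f]=0$. Hence $[P,f]\in\op^0$ by Lemma~\ref{lem:symbol}. Finally,
\[
[L_\omega,L_{\omega'}]=\tfrac i2\{[L_\omega,D],\omega'\}+\tfrac i2\{D,[L_\omega,\omega']\}\in\op^1.\qedhere
\]
\end{proof}

In particular Lemma~\ref{lem:flow} applies to every $L_\omega$. Suppose that $\B$ is the image of $C_c^\infty(M)$ under a representation of $C_0(M)$, for some manifold $M$ (possibly $\R^N$). Suppose also that $[L_\omega,f]=Yf$ for a compactly supported vector field $Y$ with flow $\phi_t$. Then
\begin{equation}\label{eq:implement}
e^{tL_\omega}fe^{-tL_\omega}=f\circ\phi_t ,
\end{equation}
because $\langle e^{tL_\omega}u,(f\circ\phi_t)e^{tL_\omega}v\rangle$ has zero derivative for $u,v\in\h^\infty$. This identity extends to bounded Borel functions $f$.

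\subsection{Sobolev bundles and factorizations}
Let $K$ and $K'$ be Hilbert spaces, each with the Sobolev scale of a self-adjoint operator with compact resolvent. We denote the spaces in such a scale by $K^s$ and their norms by $|\cdot|_s$. A family of operators $P(y):K^\infty\to K'^\infty$, with $y$ in an open subset of $\R^n$, has {\bf order} $k$ if $y\mapsto P(y)v$ is smooth for each $v$ and
\[
|\partial^\alpha P(y)v|_s\lesssim|v|_{s+k+|\alpha|}
\]
for all $\alpha$ and $s\in\R$, locally uniformly in $y$.

\begin{defn}
A {\bf Sobolev bundle} is a Hilbert bundle $W\to M$ with an atlas of unitary trivializations $W|_Q\cong Q\times K$ whose transition maps have order zero. A section is {\bf smooth} if it is locally a smooth map into $K^\infty$.
\end{defn}

The model is the bundle of fibrewise $L^2$-spaces of a fibre bundle with closed fibres. The loss of $|\alpha|$ orders occurs already there, since the derivative of a family of diffeomorphisms is a vector field.

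Suppose that $c$ is a self-adjoint Clifford action, so that $c(Y)^2=g(Y,Y)$. Put $c_j=c(e_j)$ for a local orthonormal frame $e_1,\ldots,e_n$. On operators $P$ commuting with functions, the maps
\[
\nu_j(P):=\tfrac12(P+c_jPc_j)=\tfrac12c_j\{c_j,P\}
\]
are commuting projections which preserve adjoints. Their sum is independent of the frame, and its eigenspaces define the {\bf Clifford degree}, with values in $\{0,\ldots,n\}$. Degree zero means that $P$ anticommutes with all $c_j$. Degree one means that $P=-i\sum_jc_j\alpha_j$ with each $\alpha_j$ commuting with all $c_k$; in that case $\alpha_j=ic_j\nu_j(P)$. A {\bf Clifford connection} is a Hermitian connection such that $[\n_Y,c(Z)]=c(\n^g_YZ)$, where $\n^g$ is the Levi-Civita connection.

\begin{defn}\label{de:fact}
Let $M$ be a Riemannian manifold and let $C_0(M)$ be faithfully represented on $\h$. Put $\h_c=C_c^\infty(M)\h^\infty$ and let $\h_M$ be its closure. A {\bf smooth factorization} of $(\A,\h,D)$ over $M$ consists of a Sobolev bundle $W$, a $C_0(M)$-linear unitary $\h_M\cong L^2(M,W)$ and data $(c,S,\n,\Phi)$ with the following properties.
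\begin{enumerate}
\item[(F1)] The space $\h_c$ consists of the compactly supported smooth sections. For sections supported in a fixed compact subset of a chart,
\begin{equation}\label{eq:sob}
\|u\|_m^2\asymp\sum_{|\alpha|+l\le m}\int|\partial^\alpha u(y)|_l^2\,dy .
\end{equation}
\item[(F2)] The Clifford action $c$ and the algebra $\A$ act by bundle maps of order zero, and they commute with each other.
\item[(F3)] $\n$ is a Clifford connection whose local coefficients have order one. $S$ is a symmetric bundle map of order one and Clifford degree zero. $\Phi$ is a symmetric bundle map of order zero with no components of Clifford degree zero or one. Eq.~\eqref{eq:intro2} holds on $\h_c$.
\item[(F4)] In every chart $S(y)$ is self-adjoint on $K^1$ and $\Dom S(y)^m=K^m$, the graph norm being equivalent to $|\cdot|_m$ locally uniformly in $y$.
\item[(F5)] The bundle maps $[\n_Y,S]$ and the curvature of $\n$ have order one. The bundle maps $[S,a]$ and $[\n_Y,a]$ have order zero for $a\in\A$.
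\end{enumerate}
In the even case the grading is a bundle map of order zero for which $c$, $S$, $\Phi$ are odd and $\n$ is even.
\end{defn}

By (F4) and (F5), each $(\A_x,W_x,S_x)$ is a spectral triple, where $\A_x$ is the image of $\A$ in the operators on the fibre $W_x$.

\section{The Base Manifold}\label{sect:manifold}

Throughout this section $\B$ is a base algebra generated by $x_1,\ldots,x_N$, with joint spectrum $X\subset\R^N$. Our aim is to find a manifold inside $X$.

Choose real functions $g^{jk}=g^{kj}\in C_c^\infty(\R^N)$ with $\Gamma(x_j,x_k)=g^{jk}(x)$. By Lemma~\ref{lem:exp}, $\Gamma(f,h)=\sum g^{jk}\partial_jf\,\partial_kh$ on $X$. The matrix $(g^{jk})$ is positive semidefinite on $X$, and we call its rank the {\bf rank} of $\B$. This function is bounded and lower semicontinuous, so it is locally constant on an open dense subset $X_{\mathrm{reg}}\subset X$, which we take to be maximal.

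\subsection{Integrability}
Fix $p\in X_{\mathrm{reg}}$, of rank $n$. After reordering the generators, the matrix $G=(g^{jk})_{j,k\le n}$ is invertible at $p$. With a cut-off function $\chi$ equal to $1$ near $p$, put
\[
\omega_j=\chi\sum_{k\le n}(G^{-1})_{jk}\,c(dx_k),\qquad Y_j=\chi\sum_{k\le n}\sum_{l\le N}(G^{-1})_{jk}\,g^{kl}\partial_l\qquad(j\le n).
\]
Then $[L_{\omega_j},f]=Y_jf$, so the flow $\phi^j_t$ of $Y_j$ preserves $X$ by \eqref{eq:implement}. Near $p$ we have $Y_jx_k=\delta_{jk}$ for $j,k\le n$. Since the rank is $n$, the Schur complement of $G$ vanishes on $X$ near $p$, and there
\begin{equation}\label{eq:Gamma}
\Gamma(f,h)=\sum_{j,k\le n}g^{jk}\,Y_jf\,Y_kh .
\end{equation}
The following lemma shows that (B3) rules out sub-Riemannian bases.

\begin{lem}\label{lem:int}
The brackets $[Y_j,Y_k]$ vanish at the points of $X$ near $p$.
\end{lem}

\begin{proof}
The operator $P=[L_{\omega_j},L_{\omega_k}]$ lies in $\op^1$ by Proposition~\ref{pr:comm}, and $[P,f]=[Y_j,Y_k]f$. By \eqref{eq:symbol},
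\[
|[Y_j,Y_k]f|^2\le C\,\Gamma(f,f)\quad\text{on }X
\]
for every real $f$. Given $f$ and a point $q\in X$ near $p$, apply this to $f'=f-\sum_{l\le n}(Y_lf)(q)\,x_l$. By \eqref{eq:Gamma} we have $\Gamma(f',f')(q)=0$, whereas $[Y_j,Y_k]f'=[Y_j,Y_k]f$ near $p$.
\end{proof}

The map
\[
\Theta(s,t)=\phi^1_{s_1}\circ\cdots\circ\phi^n_{s_n}\big(p+(0,t)\big)
\]
is a diffeomorphism from a product $Q\times Q'\subset\R^n\times\R^{N-n}$ of small cubes onto a neighbourhood $O$ of $p$, which we call a {\bf box}. As the flows preserve $X$, we have $X\cap O=\Theta(Q\times Z)$ for a subset $Z\subset Q'$. By Lemma~\ref{lem:int} the flows preserve the vectors $Y_j$ along $X$ near $p$, so $Y_j=\partial/\partial s_j$ on $X\cap O$. We call the sets $\Theta(Q\times\{t\})$, $t\in Z$, the {\bf plaques}.

The tangent space of a plaque at $q$ is the range of $(g^{jk}(q))$. Hence the transverse coordinate $t$ of one box is locally constant on the plaques of any other, and two plaques intersect in a set which is open in both. By \eqref{eq:Gamma}, the plaques carry compatible Riemannian metrics determined by $g(df,dh)=\Gamma(f,h)$.

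\subsection{The transverse spectral measure}
We call a plaque {\bf charged} if its spectral projection for $(x_1,\ldots,x_N)$ is non-zero. For a bounded Borel function $\psi$ on $Q'$ we write $\psi(t)$ for the corresponding function on $O$, extended by zero. Supports of vectors refer to the joint spectral measure. By Lemma~\ref{lem:exp}, the operator $D$ does not enlarge supports.

\begin{lem}\label{lem:atomic}
Let $u\in\h^\infty$ have compact support in a box $O$. For every bounded Borel function $\psi$ we have $\psi(t)u\in\h^\infty$ and $D\psi(t)u=\psi(t)Du$. The spectral projection of $O$ is the sum of those of its charged plaques, and these are countable in number.
\end{lem}

\begin{proof}
First let $\psi$ be smooth. Then $\Gamma(\psi(t),\psi(t))=0$ on $X\cap O$ by \eqref{eq:Gamma}, so $c(d(\eta\psi(t)))=\psi(t)c(d\eta)$ for $\eta\in C_c^\infty(O)$. Taking $\eta=1$ near $\supp u$ gives $D\psi(t)u=\psi(t)Du$, and hence $D^m\psi(t)u=\psi(t)D^mu$. Since $D^m$ is closed, this identity passes to bounded pointwise limits, and so to all bounded Borel functions.

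It follows that $\{\psi(t)u:|\psi|\le1\}$ is bounded in $\h^1$, and so precompact in $\h$. This set is isometric to the unit ball of $L^\infty(\mu)$ in the metric of $L^2(\mu)$, where $\mu$ is the spectral measure of $t$ in the vector $u$. If $\mu$ had a non-atomic part, this ball would contain a sequence of Rademacher functions. Thus $\mu$ is atomic. The vectors $u$ are dense in the spectral subspace of $O$ and $\h$ is separable, which proves the last statement.
\end{proof}

Recall that Connes' distance on $X$ is $d(p,q)=\sup\{|f(p)-f(q)|:f\in\B,\ \|[D,f]\|\le1\}$.

\begin{thm}\label{thm:base}
Let $\B$ be a finitely generated base algebra with spectrum $X$, and let $M$ be the union of the charged plaques.
\begin{enumerate}[(i)]
\item With the plaques as charts, $M$ is a Riemannian manifold, injectively immersed in $\R^N$ and dense in $X$. It has the same spectral projection as $X_{\mathrm{reg}}$.
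\item The Borel functional calculus represents $C_0(M)$ faithfully on $\h$, and $C_c^\infty(M)$ is a base algebra with $\Gamma(f,h)=g(df,dh)$.
\item If Connes' distance induces the topology of $X$, then $M=X_{\mathrm{reg}}$ is an embedded submanifold. If in addition the rank is locally constant, then $X=M$ is a closed manifold and $\B=C^\infty(M)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The flows $\phi^j$ act on a plaque by local translations, and by \eqref{eq:implement} they preserve spectral null sets. Hence a charged plaque has no non-empty open null subset, and every plaque meeting a charged plaque is charged. Countably many boxes cover $X_{\mathrm{reg}}$. By Lemma~\ref{lem:atomic}, $M$ is therefore second countable and $X_{\mathrm{reg}}\setminus M$ is null. No non-empty open subset of $X$ is null, so $M$ is dense.

(ii) Faithfulness has just been shown. A function in $C_c^\infty(M)$ is a finite sum of functions $f=\eta\,1_{\{t_0\}}(t)$, with $\eta\in C_c^\infty(O)$ for a box $O$. Lemma~\ref{lem:atomic} gives
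\[
c(df)=1_{\{t_0\}}(t)\,c(d\eta),\qquad[D^2,c(df)]=1_{\{t_0\}}(t)\,[D^2,c(d\eta)].
\]
It also shows that $1_{\{t_0\}}(t)$ is contractive in each norm $\|\cdot\|_m$ on smooth vectors supported in $\supp\eta$. The same applies to the formal adjoints, so (B3) holds. Condition (B1) and the formula for $\Gamma$, and with it (B2), follow from the expression for $c(df)$.

(iii) Consider a box centred at $p$ and a function $\eta\in C_c^\infty(O)$ equal to $1$ near $p$. Let $q=\Theta(0,t_1)\in X$ with $t_1\neq0$ and choose a smooth $\psi$ with $0\le\psi\le1$, $\psi(0)=1$ and $\psi(t_1)=0$. The function $\eta\psi(t)$ shows that $d(p,q)\ge\|c(d\eta)\|^{-1}$. If $d$ induces the topology, then $0$ is isolated in $Z$. The plaque through $p$ is then a neighbourhood of $p$ in $X$, and in particular it is charged. This proves the first assertion. The second follows since $X_{\mathrm{reg}}=X$ is then compact.
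\end{proof}

\section{The Hilbert Bundle and the Vertical Operator}\label{sect:bundle}

We now come to the fibres. In this section $M$ is a Riemannian manifold, $C_0(M)$ is faithfully represented on $\h$, and $C_c^\infty(M)$ is a base algebra with $\Gamma(f,h)=g(df,dh)$. All arguments are local, and $n$ denotes the dimension of the component under consideration.

Supports of vectors now refer to $M$. An operator $P$ on $\h_c$ is {\bf local of order} $k$ if it does not enlarge supports and $P\chi\in\op^k$ for all $\chi\in C_c^\infty(M)$. It is {\bf vertical} if it also commutes with $C_c^\infty(M)$. We use the same terms over open subsets of $M$.

\subsection{The decomposition of the Dirac operator}
For real functions $f_k,h_k$, the square of the self-adjoint operator $\sum h_kc(df_k)$ is the function $|\sum h_kdf_k|^2$. Hence there is a well defined Clifford action $c$ on $\h_c$ by vertical operators of order zero. For a real vector field $Y$ we put $L_Y=\frac i2\{D,c(Y)\}$, so that $[L_Y,f]=Yf$. The notions of Clifford degree and Clifford connection make sense on $\h_c$, where Hermitian means that $\n_Y^\dagger=-\n_Y-\operatorname{div}Y$.

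\begin{prop}\label{pr:decomp}
On $\h_c$ there is a unique decomposition \eqref{eq:intro2} in which $\n$ is a Clifford connection, $S$ is vertical of Clifford degree zero, and $\Phi$ is vertical with components of degree at least two. The operators $S$ and $\Phi$ are symmetric. The vertical operators
\[
\Phi,\quad \n_Y-L_Y,\quad[S,a],\quad[\n_Y,a]\qquad(a\in\A)
\]
have order zero, while $S$, $[\n_Y,S]$ and the curvature of $\n$ have order one.
\end{prop}

\begin{proof}
Two Clifford connections differ by a one-form $\alpha$ whose values commute with $c$. The middle term of \eqref{eq:intro2} then changes by $-i\sum c_j\alpha(e_j)$, which has degree one and determines $\alpha$. Comparing degrees proves uniqueness, so it suffices to prove existence on the domain of an orthonormal frame.

Let $\bar L_j$ be the average of $L_{e_j}$ under conjugation by the finite group generated by $c_1,\ldots,c_n$. It is skew-symmetric, commutes with all $c_k$ and satisfies $[\bar L_j,f]=e_jf$. By Proposition~\ref{pr:comm}(ii), $\bar L_j-L_{e_j}$ has order zero. The formula
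\[
\n^0_{e_j}=\bar L_j-\tfrac12\operatorname{div}e_j+\tfrac14\sum_{k,l}g(\n^g_{e_j}e_k,e_l)\,c_lc_k
\]
therefore defines a Clifford connection, and $\n^0_Y-L_Y$ has order zero for all $Y$ by Proposition~\ref{pr:comm}(i). The operator $P=D+i\sum c_j\n^0_{e_j}$ is symmetric and vertical, and
\[
\{c_j,P\}=2i(\n^0_{e_j}-L_{e_j})+i\sum\nolimits_kc_k[\n^0_{e_k},c_j]
\]
has order zero. Hence each $\nu_j(P)$ has order zero, and so does every component of $P$ of positive degree. Let $S$ be the component of degree zero and $\Phi$ the sum of the components of degree at least two. Write the component of degree one as $-i\sum c_j\alpha_j$. The $\alpha_j$ are skew-symmetric, and $\n_{e_j}=\n^0_{e_j}+\alpha_j$ gives \eqref{eq:intro2}.

Modulo operators of order zero we have $\n_Y\equiv L_Y$ and $S\equiv D+i\sum c_jL_{e_j}$. The remaining assertions thus follow from Proposition~\ref{pr:comm}(ii) and (iii).
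\end{proof}

\subsection{Local triviality}
For $u,v\in\h^\infty$ the functional $f\mapsto\langle u,fv\rangle$ is a measure on $M$ of mass at most $\|u\|\|v\|$. For compactly supported $Y$ we have
\[
\langle u,(Yf)v\rangle=-\langle L_Yu,fv\rangle-\langle u,fL_Yv\rangle .
\]
By iteration, the derivatives of order $l$ of this measure are locally measures of mass $O(\|u\|_l\|v\|_l)$. It therefore has a smooth density $(u|v)$ with respect to the Riemannian volume, and $|(u|v)(x)|\lesssim\|u\|_{n+1}\|v\|_{n+1}$ locally uniformly in $x$.

\begin{defn}
The {\bf fibre} $W_x$ is the Hausdorff completion of $\h^\infty$ for the positive form $(\cdot|\cdot)(x)$. We write $u(x)\in W_x$ for the image of $u$.
\end{defn}

Evaluation is continuous on $\h^\infty$, and $(fu)(x)=f(x)u(x)$. A vertical operator $P$ satisfies $(Pu|v)=(u|P^\dagger v)$. It thus induces a densely defined operator $P_x:u(x)\mapsto(Pu)(x)$ on each fibre, with formal adjoint $(P^\dagger)_x$.

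Fix a point of $M$ and coordinates $y$ centred there, such that $g_{jk}(0)=\delta_{jk}$ and the Riemannian volume is $dy$. (To arrange the latter, replace $y_1$ by a primitive of the volume density.) Let $U$ be an open cube centred at $0$ such that the closure of $4U$ lies in the chart. Choose real $x_j\in C_c^\infty(M)$ and compactly supported vector fields $Y_j$ which agree on $4U$ with $y_j$ and $\partial_j$ respectively. Put $L_j=L_{Y_j}$ and
\[
T_j(y)=e^{y_1L_1}\cdots e^{y_jL_j},\qquad T(y)=T_n(y)\qquad(y\in U).
\]
By Lemma~\ref{lem:flow}, the derivatives of order $l$ of $T(y)^{\pm1}$ lie in $\op^l$, uniformly in $y$. By \eqref{eq:implement},
\begin{equation}\label{eq:T}
T(y)^{\pm1}fT(y)^{\mp1}=f(\cdot\pm y)\qquad(f\in C_c^\infty(2U)).
\end{equation}
Consequently $(T(y)u|T(y)v)(0)=(u|v)(y)$. Since $T(y)$ is a bijection of $\h^\infty$, the map
\begin{equation}\label{eq:triv}
W_y\to K:=W_0,\qquad u(y)\mapsto(T(y)u)(0),
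\end{equation}
is unitary. We use it to regard each $u\in\h^\infty$ as a smooth function $U\to K$. This gives an isometry of the spectral subspace $1_U\h$ into $L^2(U,K)$. It is onto, since its range contains a $C_c^\infty(U)$-module of continuous functions whose values at each point are dense in $K$.

\subsection{The Sobolev spaces of the fibres}
The operators $L_j$ do not commute, so translation in the trivialization \eqref{eq:triv} is not given by $T(a)$. It involves a holonomy depending on the base point. The following lemma controls this holonomy and is the main estimate of the paper.

\begin{lem}\label{lem:transl}
Let $\chi\in C_c^\infty(U)$ be real and put $(\tau_au)(y)=\chi(y)\chi(y+a)u(y+a)$ for $a\in\R^n$. Then $\tau_a\in\op^0$ uniformly in $a$, and $\chi\partial_j\chi\in\op^1$.
\end{lem}

\begin{proof}
Choose $\chi'\in C_c^\infty(U)$ equal to $1$ near $\supp\chi$. For a smooth map $v:\R^n\to\h^\infty$ which vanishes outside $\supp\chi$, put
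\[
\operatorname{diag}v=(2\pi)^{-n}\int e^{i\xi\cdot x}\chi'\,\hat v(\xi)\,d\xi .
\]
The integral converges in $\h^\infty$ by \eqref{eq:mod}. By Fourier inversion it is the vector supported in $U$ whose value at $z$ is $v(z)(z)$. From \eqref{eq:conj} we get
\[
D\operatorname{diag}v=\operatorname{diag}(\mathcal Dv),\qquad\mathcal D=D-i\sum\nolimits_jc(dx_j)\,\partial/\partial y_j ;
\]
the term involving $c(d\chi')$ drops out since $d\chi'$ vanishes near $\supp\chi$.

Let either $P=\tau_a$ and $k=0$, or $P=\chi\partial_j\chi=\partial_{a_j}\tau_a|_{a=0}$ and $k=1$. By \eqref{eq:triv} we have $Pu=\operatorname{diag}(A(\cdot)u)$, where $A(y)$ is respectively
\[
\chi(y)\chi(y+a)\,T(y)^{-1}T(y+a)
\]
or its derivative in $a_j$ at $a=0$. Thus $P$ preserves $\h^\infty$, and $D^mPu=\operatorname{diag}(B(\cdot)u)$ with $B=\mathcal D^mA$. The operator $\partial^\beta B(y)$ lies in $\op^{m+k+|\beta|}$, uniformly in $y$ and $a$. It vanishes unless $y$ and $y+a$ lie in $\supp\chi$.

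Now let $u\in\h_\lambda$, where we may assume that $\lambda$ is large. Choose $\eta\in C_c^\infty(\R^n)$ equal to $1$ on the unit ball, and put $\eta_z=\chi'\eta(\lambda(x-z))$. Suppose that a vector vanishes on the ball of radius $1/\lambda$ about $y+a$. By \eqref{eq:T}, its image under $A(y')$ vanishes on the ball of the same radius about $y$, for all $y'$ near $y$. The same is then true of its image under $\partial^\beta B(y)$. Hence $\partial^\beta B(y)u$ and $\partial^\beta B(y)\eta_{y+a}u$ agree on the latter ball.

The rescaled Sobolev inequality, applied to the $W_z$-valued function $y\mapsto(B(y)u)(z)$, gives
\[
|(B(z)u)(z)|^2\lesssim\sum_{|\beta|\le n}\lambda^{n-2|\beta|}\int_{|y-z|<1/\lambda}|(\partial^\beta B(y)u)(z)|^2\,dy .
\]
Integrating over $z$ and using the previous paragraph, we obtain
\begin{equation}\label{eq:loc}
\|D^mPu\|^2\lesssim\sum_{|\beta|\le n}\lambda^{n-2|\beta|}\int_{\R^n}\|\eta_{y+a}u\|^2_{m+k+|\beta|}\,dy .
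\end{equation}
By Plancherel's theorem and \eqref{eq:mod},
\[
\lambda^n\int\|\eta_zu\|_l^2\,dz=(2\pi)^{-n}\int|\hat\eta(\xi)|^2\,\|e^{i\lambda\xi\cdot x}\chi'u\|_l^2\,d\xi\lesssim\lambda^{2l}\|u\|^2 .
\]
Inserting this in \eqref{eq:loc} gives $\|Pu\|_m\lesssim\lambda^{m+k}\|u\|$. The formal adjoint of $P$ is $\tau_{-a}$ or $-P$, so Lemma~\ref{lem:LP} completes the proof.
\end{proof}

Put $Q=\frac13U$. Fix a real $\psi\in C_c^\infty(U)$ which is a non-zero constant on $2Q$ and has $\int\psi^2=1$, and take $\chi=1$ near $\supp\psi$. The map $J:K\to\h$, $Jv=\psi v$, is an isometry, and
\[
JJ^*=\int\psi\,\tau_a\,\psi\,da\in\op^0 .
\]
We define $K^\infty=\{v\in K:Jv\in\h^\infty\}$ and $|v|_s=\|Jv\|_s$. The completion $K^s$ is identified by $J$ with the complemented subspace $JJ^*\h^s$. Therefore these spaces form an interpolation scale, $K^{-s}$ is dual to $K^s$, and the inclusion $K^1\subset K$ is compact. From now on a {\bf chart} is a cube $Q$ obtained in this way, with its trivialization.

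\begin{prop}\label{pr:sob}
The vectors in $\h^\infty$ with compact support in $Q$ are exactly the elements of $C_c^\infty(Q,K^\infty)$, and they satisfy \eqref{eq:sob}.
\end{prop}

\begin{proof}
We first claim that, for $v\in K^\infty$,
\begin{equation}\label{eq:wave}
\|e^{i\xi\cdot x}Jv\|_m\asymp|v|_m+|\xi|^m|v| .
\end{equation}
The upper bound is \eqref{eq:mod}. Applying $(\chi\partial_j\chi)^m\in\op^m$ to $e^{i\xi\cdot x}Jv$ and restricting to $Q$ gives $|\xi|^m|v|\lesssim\|e^{i\xi\cdot x}Jv\|_m$. Then \eqref{eq:mod} for $-\xi$ bounds $|v|_m$ as well.

Let $u\in\h^\infty$ be supported in $Q$, and put $F(a)=\psi\tau_au=\psi\,u(\cdot+a)$. This is a compactly supported function of $a$, and $\|F(a)\|_m\lesssim\|u\|_m$ by Lemma~\ref{lem:transl}. For $a\in Q$ the vector $u$ is a fixed multiple of $\tau_{-a}F(a)$, which gives the reverse inequality. Hence $\|u\|_m^2\asymp\int\|F(a)\|_m^2\,da$. The Fourier transform of $F$ is $e^{i\xi\cdot x}J\hat u(\xi)$. Thus $\hat u(\xi)\in K^\infty$, and Plancherel's theorem together with \eqref{eq:wave} yields
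\[
\|u\|_m^2\asymp\int\big(|\hat u(\xi)|_m^2+|\xi|^{2m}|\hat u(\xi)|^2\big)\,d\xi .
\]
This is equivalent to \eqref{eq:sob}, because $|\xi|^{m-l}|v|_l\lesssim|v|_m+|\xi|^m|v|$ for $l\le m$. In particular $u\in C_c^\infty(Q,K^\infty)$. Conversely, for $u\in C_c^\infty(Q,K^\infty)$ the integral $\int e^{i\xi\cdot x}J\hat u(\xi)\,d\xi$ converges in $\h^\infty$ to a non-zero multiple of $u$.
\end{proof}

We can now pass from estimates on $\h$ to estimates on a single fibre.

\begin{prop}\label{pr:point}
Let $(Q,K)$ and $(Q',K')$ be charts and let $P$ be vertical of order $k$. Over $Q\cap Q'$ the operators $P_y$ form a family $P(y):K^\infty\to K'^\infty$ of order $k$. On a compact subset, the bounds $|P(y)v|_s\lesssim|v|_{s+k}$ depend only on the bounds in $\op^k$ of $P\chi_0$, for any fixed cut-off function $\chi_0$ equal to $1$ near that subset.
\end{prop}

\begin{proof}
By Proposition~\ref{pr:sob}, $P(y)$ maps $K^\infty$ to $K'^\infty$ and $y\mapsto P(y)v$ is smooth. We apply Lemma~\ref{lem:LP} to $J'P(y)J^*$. Let $w\in\h_\lambda$ with $\lambda$ large and $\|w\|=1$, and put $v=J^*w$, so that $|v|_m\lesssim\lambda^m$. With $\eta$ as above, consider the section $u=\eta(\lambda(\cdot-y))v$ in the first chart. By \eqref{eq:sob} we have $\|u\|_m\lesssim\lambda^{m-n/2}$, and so $\|Pu\|_m\lesssim\lambda^{m+k-n/2}$, for all $m$. The rescaled Sobolev inequality and \eqref{eq:sob} in the second chart give
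\[
|P(y)v|_m=|(Pu)(y)|_m\lesssim\sum_{l\le n}\lambda^{n/2-l}\|Pu\|_{m+l}\lesssim\lambda^{m+k}.
\]
The formal adjoint $JP^\dagger(y)J'^*$ is treated in the same way. Hence $J'P(y)J^*\in\op^k$, which is the asserted bound.

Let $\partial$ and $\partial'$ denote differentiation along the same coordinate vector field in the two trivializations. The derivative of the family $P(y)$ is induced by $\partial'P-P\partial$, which is vertical of order $k+1$ by Lemma~\ref{lem:transl}. The bounds on all derivatives follow by induction.
\end{proof}

\subsection{Ellipticity of the vertical operator}
It remains to show that $S_x$ is self-adjoint and generates the Sobolev scale of its fibre. We do this at the centre of a chart, by compressing the resolvent of $D$. Put
\[
R=D+i\sum\nolimits_jL_j\,c(dx_j)\in\op^1,\qquad A_j=L_j-\partial_j .
\]
The operator $R$ is vertical over $4U$, where $R-S$ has order zero by Propositions~\ref{pr:comm} and~\ref{pr:decomp}. The $A_j$ are vertical of order one over $Q$.

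\begin{lem}\label{lem:lip}
For $y\in Q$ and $v\in K^\infty$ we have
\[
|(R(y)-R(0))v|_m+\sum\nolimits_j|A_j(y)v|_m\lesssim|y|\,|v|_{m+1}.
\]
\end{lem}

\begin{proof}
Suppose that $P$ and all $[L_j,P]$ lie in $\op^k$. The identity
\[
e^{tL_j}Pe^{-tL_j}-P=\int_0^te^{sL_j}[L_j,P]e^{-sL_j}\,ds
\]
and a telescoping sum show that
\begin{equation}\label{eq:lip}
T_l(y)PT_l(y)^{-1}-P=O(|y|)\quad\text{in }\op^k\qquad(l\le n).
\end{equation}
By Proposition~\ref{pr:comm} this applies, with $k=1$, to $P=R$ and to $P=L_j$. By \eqref{eq:triv}, $R(y)-R(0)$ and $A_j(y)$ are the operators induced on the fibre at $0$ by
\[
T(y)RT(y)^{-1}-R\qquad\text{and}\qquad T(y)L_jT(y)^{-1}-T_{j-1}(y)L_jT_{j-1}(y)^{-1}
\]
respectively. Both are vertical over $U$ by \eqref{eq:T}, and both are $O(|y|)$ in $\op^1$. Now apply Proposition~\ref{pr:point}.
\end{proof}

\begin{prop}\label{pr:ell}
The operator $S(0)$ is self-adjoint on $K^1$, and $\Dom S(0)^m=K^m$ for all $m$.
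\end{prop}

\begin{proof}
Fix $m$ and a real $\zeta\in C_c^\infty(Q)$ with $\int\zeta^2=1$. For small $\eps>0$ put $\zeta_\eps=\eps^{-n/2}\zeta(\cdot/\eps)$ and $J_\eps v=\zeta_\eps v$, so that $J_\eps^*u=\int\zeta_\eps u\,dy$ and $J_\eps^*J_\eps=1$. By \eqref{eq:sob},
\[
\|J_\eps v\|_m\lesssim|v|_m+\eps^{-m}|v|,\qquad|J_\eps^*u|_m\lesssim\|u\|_m ,
\]
with constants independent of $\eps$. Over $Q$ we have $D=R-i\sum(\partial_j+A_j)c(dx_j)$. Integration by parts gives, for $u\in\h^\infty$,
\begin{align*}
J_\eps^*Du-S(0)J_\eps^*u={}&\int\zeta_\eps\Big(R(y)-R(0)-i\sum\nolimits_jA_j(y)c(dx_j)\Big)u\,dy\\
&+i\sum\nolimits_j\int(\partial_j\zeta_\eps)\,c(dx_j)u\,dy+(R(0)-S(0))J_\eps^*u .
\end{align*}
By Lemma~\ref{lem:lip}, Proposition~\ref{pr:point} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:intertwine}
|J_\eps^*Du-S(0)J_\eps^*u|_m\lesssim\eps\|u\|_{m+1}+\eps^{-1}\|u\|_m .
\end{equation}
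This extends by continuity to $u\in\h^{m+1}$.

Let $\mu=\pm\eps^{-2}$. For $v\in K^m$ take $u=(D+i\mu)^{-1}J_\eps v$. Then $\|u\|_{m+1}\le\|J_\eps v\|_m$ and $\|u\|_m\le\eps^2\|J_\eps v\|_m$. Using \eqref{eq:intertwine} for $m$ and for $0$, we find
\[
(S(0)+i\mu)J_\eps^*u=v+Ev,\qquad|Ev|_m\lesssim\eps\big(|v|_m+\eps^{-m}|v|\big),\qquad|Ev|\lesssim\eps|v| .
\]
So $E$ has norm $O(\eps)$ on $K^m$, equipped with the equivalent norm $|v|_m+\eps^{-m}|v|$. For small $\eps$ the operator $1+E$ is invertible, and hence $S(0)+i\mu:K^{m+1}\to K^m$ is surjective for both signs of $\mu$.

The case $m=0$ shows that the symmetric operator $S(0)$ is self-adjoint on $K^1$. Assume that $\Dom S(0)^m=K^m$, and let $v\in\Dom S(0)^{m+1}$. Then $(S(0)+i\mu)v\in K^m$ equals $(S(0)+i\mu)v'$ for some $v'\in K^{m+1}$, and $v=v'$ by injectivity. The opposite inclusion holds because $S$ has order one.
\end{proof}

\begin{thm}\label{thm:fact}
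Let $M$ be a Riemannian manifold and let $C_0(M)$ be faithfully represented on $\h$. Suppose that $C_c^\infty(M)$ is a base algebra for $(\A,\h,D)$ with $[D,f]^2=-g(df,df)$. Then $(\A,\h,D)$ has a smooth factorization over $M$, which is unique up to isomorphism.
\end{thm}

\begin{proof}
By Proposition~\ref{pr:ell}, interpolation and duality, $K^s$ is the Sobolev scale of $S(0)$, which has compact resolvent. Proposition~\ref{pr:point} with $P=1$ shows that the charts make $W$ into a Sobolev bundle. Property (F1) is Proposition~\ref{pr:sob}. Vertical operators of order $k$ are bundle maps of order $k$ by Proposition~\ref{pr:point}, so (F2), (F3) and (F5) follow from Proposition~\ref{pr:decomp}. In the even case, the parities follow from the uniqueness in that proposition.

Every point is the centre of a chart and the transition maps have order zero. Hence Proposition~\ref{pr:ell} gives the domains in (F4) at every point. By Lemma~\ref{lem:lip}, the estimate $|v|_{m+1}\lesssim|S(y)v|_m+|v|_m$ extends from the centre of a chart to a neighbourhood of it. This gives the uniformity in (F4).

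In any smooth factorization, the compactly supported smooth sections are the elements of $\h_c$ and their pointwise inner products are the densities $(u|v)$. This identifies its fibres with the $W_x$. The action $c$ is determined by $c(df)=i[D,f]$, the data $(S,\n,\Phi)$ by Proposition~\ref{pr:decomp}, and the Sobolev scales by (F4).
\end{proof}

Combining this with Theorem~\ref{thm:base} gives a statement whose hypotheses mention no manifold.

\begin{cor}\label{cor:general}
Let $\B$ be a finitely generated base algebra for $(\A,\h,D)$, with spectrum $X$. Then $(\A,\h,D)$ has a unique smooth factorization over the Riemannian manifold $M\subset X$ of Theorem~\ref{thm:base}, and $\h_M$ is the spectral subspace of the open dense set $X_{\mathrm{reg}}$. If the rank is locally constant and Connes' distance induces the topology of $X$, then $M=X$ is closed and $\h_M=\h$.
\end{cor}

\section{KK-Factorization and Gauge Theory}\label{sect:KK}

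In this section $M$ is a closed connected Riemannian manifold of dimension $n$, and $C(M)$ is faithfully and unitally represented on $\h$. We characterize the triples which factorize over $M$, and then draw consequences for their K-homology classes, their gauge fields and their spectra.

\subsection{The unbounded Kasparov product}
The hypotheses of Theorem~\ref{thm:fact} are exactly equivalent to its conclusion.

\begin{thm}\label{thm:iff}
A spectral triple $(\A,\h,D)$ has a smooth factorization over $M$ if and only if $C^\infty(M)$ satisfies the identities \eqref{eq:intro1} and condition \textup{(B3)}. The factorization is then unique. In particular, if $\A$ and $C^\infty(M)$ are regular, it exists if and only if \eqref{eq:intro1} holds.
\end{thm}

\begin{proof}
Sufficiency and uniqueness are given by Theorem~\ref{thm:fact}. Conversely, given a factorization, eq.~\eqref{eq:intro2} shows that $i[D,f]$ is Clifford multiplication by $df$, which gives \eqref{eq:intro1}. By \eqref{eq:sob} and the Leibniz rule, a bundle map lies in $\op^k$ if it and its formal adjoint have order $k$; also $\n_Y\in\op^1$. Thus (F2), (F3) and (F5) give $a,[D,a],f,[D,f]\in\op^0$. They also give $\{D,c(Y)\}+2i\n_Y\in\op^0$ and $[D,\n_Y]\in\op^1$. Hence $[D^2,c(Y)]=[D,\{D,c(Y)\}]\in\op^1$.
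\end{proof}

For the rest of this section we assume that these conditions hold. We use the following criterion of Kucerovsky \cite[Thm~13]{Kuc}. An unbounded cycle $(E\otimes_BF,D)$ represents the Kasparov product of unital cycles $(E,D_1)$ and $(F,D_2)$ provided that:
\begin{enumerate}[(a)]
\item for homogeneous $e$ spanning a dense subspace of $E$, the map $T_e:s\mapsto e\otimes s$ sends $\Dom D_2$ to $\Dom D$, and $DT_e-(-1)^{|e|}T_eD_2$ is bounded;
\item $\Dom D\subset\Dom(D_1\otimes1)$, and $\langle(D_1\otimes1)u,Du\rangle+\langle Du,(D_1\otimes1)u\rangle\ge-C\langle u,u\rangle$ on $\Dom D$.
\end{enumerate}
Tensor sums involving odd cycles are understood as in \cite[\S2.4]{BMS}.

\begin{thm}\label{thm:KK}
Suppose that $M$ is spin$^c$, with spinor bundle $\Sigma$ and Dirac operator $D_M$, and that the norm closure $A$ of $\A$ is separable. Then the factorization determines an unbounded $(A,C(M))$ KK-cycle $(E,S_E)$ with a Hermitian connection, such that
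\[
\h\cong E\otimes_{C(M)}L^2(M,\Sigma),\qquad D-\Phi=S_E\otimes1+1\otimes_\n D_M\quad\text{on }\h^\infty .
\]
The operator $\Phi$ is bounded, and $[D]=[S_E]\otimes_{C(M)}[D_M]$ in the K-homology of $A$.
\end{thm}

\begin{proof}
In a chart, the resolvents $(S(y)\pm i)^{-1}$ are compact. By (F4) they are locally uniformly bounded from $K$ to $K^1$, and by duality from $K^{-1}$ to $K$. Since $S$ has order one, $S(y)-S(z)$ is $O(|y-z|)$ from $K^1$ to $K^{-1}$. So the resolvents are norm continuous, and they define compact endomorphisms of the Hilbert module of continuous sections of $W$. Their ranges contain the smooth sections. Thus $S$ is self-adjoint and regular on this module, with compact resolvent.

Suppose first that $n$ and the triple are both even. Let $V\subset W\otimes\Sigma^*$ be the orthogonal summand of maps $\Sigma\to W$ which are Clifford linear in the graded sense, and let $E$ be its module of continuous sections. Composition with $\A$ and with $S$ preserves $V$, and we let $S_E$ be the restriction of the latter. By the previous paragraph and (F5), $(E,S_E)$ is an unbounded KK-cycle. Exactly as in finite rank \cite[Ch.~3]{BGV}, evaluation identifies the graded tensor product $V\otimes\Sigma$ with $W$, and the Clifford connection $\n$ with a tensor product connection. Eq.~\eqref{eq:intro2} becomes the stated formula.

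For a smooth section $e$ of $V$, this formula shows that $DT_e-(-1)^{|e|}T_eD_M$ is a continuous bundle map $\Sigma\to W$, built from $S_Ee$, $\n e$ and $\Phi T_e$. This proves (a). For $u\in\h^\infty$ we have $\|Su\|\lesssim\|u\|_1$ and
\[
\langle Su,Du\rangle+\langle Du,Su\rangle=2\|Su\|^2+\langle u,Pu\rangle,\qquad P=\{S,\Phi\}-i\sum\nolimits_jc_j[\n_{e_j},S].
\]
The bundle map $P$ has order one, so $\|Pu\|\lesssim\|Su\|+\|u\|$ by (F4). This proves (b), as $\h^\infty$ is a core for $D$.

The other parities differ only in the linear algebra. If $n$ is even and the triple is odd, take ungraded Clifford linear maps; then $S=S_E\otimes\gamma_\Sigma$, with $\gamma_\Sigma$ the chirality operator. If $n$ is odd, take maps which are linear over the even Clifford algebra. The volume element then acts on $V$ as a parallel involution which commutes with $\A$ and anticommutes with $S_E$. For an odd triple it is the grading of $V$. For an even triple it generates, together with the grading, a copy of $M_2(\C)$, and we split off the corresponding factor $\C^2$. These are the three remaining product formulae of \cite[\S2.4]{BMS}, and the verification of (a) and (b) applies after the doubling described there.
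\end{proof}

\subsection{Gauge transformations and inner fluctuations}
The description of gauge theory proposed in \cite{BMS} is now available for all triples satisfying the conditions of Theorem~\ref{thm:iff}.

\begin{prop}\label{pr:gauge}
\begin{enumerate}[(i)]
\item The $C^*$-algebra generated by $\A$ and $C(M)$ is the section algebra of a continuous field of $C^*$-algebras over $M$, whose fibres are the closures of the $\A_x$.
\item Let $\omega=\sum a_k[D,b_k]$ be self-adjoint, with $a_k,b_k\in\A$. Then $(\A,\h,D+\omega)$ factorizes over $M$, on the same Hilbert bundle and with the data
\[
S+\sum a_k[S,b_k],\qquad\n+\sum a_k[\n,b_k],\qquad\Phi+\sum a_k[\Phi,b_k].
\]
\item A unitary $u\in\A$ acts by a unitary bundle map, and the data of $uDu^*$ are $uSu^*$, $u\n u^*$ and $u\Phi u^*$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $a\in\A\cdot C^\infty(M)$. By Proposition~\ref{pr:comm}, eq.~\eqref{eq:lip} applies to $a$ with $k=0$. Proposition~\ref{pr:point} then gives $\|a(y)-a(0)\|=O(|y|)$ in every chart. So $x\mapsto\|a_x\|$ is continuous, and this passes to norm limits. The norm of $a$ in the quotient at $x$ is $\inf\{\|fa\|:f(x)=1\}$, which is therefore $\|a_x\|$.

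(ii) Since $\omega\in\op^0$, the operators $D$ and $D+\omega$ have the same Sobolev spaces. As $\omega$ commutes with functions, \eqref{eq:intro1} and (B3) hold for $D+\omega$. Insert \eqref{eq:intro2} into the definition of $\omega$. Multiplication by $\A$ preserves Clifford degrees and $[\n_Y,b_k]$ commutes with $c$, so the three resulting terms have degree zero, one and at least two respectively. The claim follows from uniqueness. Statement (iii) is the case $\omega=u[D,u^*]$.
\end{proof}

The first two corrections in (ii) are the scalar fields and the gauge fields of \cite{BMS}. The third vanishes when $\Phi$ commutes with $\A$. When $C^\infty(M)\subset\A$, statement (i) shows that the upper semicontinuous bundle over $M$ constructed as in \cite{Sui} is continuous.

\subsection{Integration along the fibres}
The factorization also determines the leading behaviour of the heat trace. In the following statement the traces are allowed to be infinite.

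\begin{thm}\label{thm:heat}
For every $\eps\in(0,1)$ and all sufficiently small $t>0$,
\[
(1-\eps)\int_M\Tr e^{-(1+\eps)tS_x^2}\,dx\le(4\pi t)^{n/2}\Tr e^{-tD^2}\le(1+\eps)\int_M\Tr e^{-(1-\eps)tS_x^2}\,dx .
\]
\end{thm}

\begin{proof}
Squaring \eqref{eq:intro2} and using (F5) gives $D^2-\n^*\n-S^2\in\op^1$. In a chart, let $q$ be the quadratic form of $H=-\sum\partial_j^2+S(0)^2$ on $L^2(\R^n,K)$. Fix $\kappa>0$. By Lemma~\ref{lem:lip} and \eqref{eq:sob}, there is a ball about the centre such that
\begin{equation}\label{eq:freeze}
\big|\|Du\|^2-q(u)\big|\le\kappa q(u)+C\|u\|^2,\qquad\big||S(y)v|^2-|S(0)v|^2\big|\le\kappa|S(0)v|^2+C|v|^2
\end{equation}
for $u$ supported in the ball and $y$ in the ball. Cover $M$ by finitely many such balls, with centres $p_\alpha$, and choose subordinate real smooth functions with $\sum\chi_\alpha^2=1$. Then $\sum\|D\chi_\alpha u\|^2=\|Du\|^2+O(\|u\|^2)$. Put
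\[
I(t)=\sum_\alpha\Tr(\chi_\alpha e^{-tH_\alpha}\chi_\alpha)=(4\pi t)^{-n/2}\sum_\alpha\Big(\int\chi_\alpha^2\Big)\Tr e^{-tS_{p_\alpha}^2}.
\]

We now argue as in the Berezin--Lieb inequalities. For a unit eigenvector $u$ of $D$, eq.~\eqref{eq:freeze} and Jensen's inequality give
\[
e^{-t\|Du\|^2}\le e^{Ct}\sum_\alpha\langle\chi_\alpha u,e^{-(1-\kappa)tH_\alpha}\chi_\alpha u\rangle .
\]
Summing over an eigenbasis yields $\Tr e^{-tD^2}\le e^{Ct}I((1-\kappa)t)$. Next let $v_j$ be an orthonormal eigenbasis of $S_{p_\alpha}$, with eigenvalues $\lambda_j$, and put $w=\chi_\alpha e^{i\xi\cdot y}v_j$. These vectors resolve the identity, so
\[
\Tr e^{-tD^2}=(2\pi)^{-n}\sum_{\alpha,j}\int\langle w,e^{-tD^2}w\rangle\,d\xi .
\]
By \eqref{eq:freeze}, $\|Dw\|^2\le\big((1+\kappa)(|\xi|^2+\lambda_j^2)+C\big)\|w\|^2$. Jensen's inequality now gives $\Tr e^{-tD^2}\ge e^{-Ct}I((1+\kappa)t)$. Finally, the second estimate in \eqref{eq:freeze} and the min-max principle compare $S_{p_\alpha}^2$ with $S_x^2$ for $x\in\supp\chi_\alpha$. Taking $\kappa$ small in terms of $\eps$ proves the theorem.
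\end{proof}

By (F4) and the min-max principle, the eigenvalues of the operators $1+S_x^2$ are uniformly comparable as $x$ ranges over $M$. We conclude that dimensions add.

\begin{cor}
As $t\to0$, we have $\Tr e^{-tD^2}=O(t^{-p/2})$ if and only if $\Tr e^{-tS_x^2}=O(t^{-(p-n)/2})$ for one, and hence for every, $x\in M$. In particular $W$ has finite rank if and only if $\Tr e^{-tD^2}=O(t^{-n/2})$.
\end{cor}

\section{Examples}\label{sect:ex}

We end by locating some known factorizations within the general theorem, and by showing that its hypotheses and conclusions cannot be simplified.

\subsection{Submersions, real structures and toric deformations}
In each of the following cases only algebraic identities have to be checked.

\begin{example}
Let $N\to M$ be a Riemannian submersion of closed manifolds and let $D$ be a symmetric operator of Dirac type on $N$. Functions pulled back from $M$ satisfy \eqref{eq:intro1} with $\A=C^\infty(N)$. Theorem~\ref{thm:KK} then gives a factorization of the kind constructed in \cite{KS1}, where the bounded remainder is computed in terms of the curvature of the fibration.
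\end{example}

\begin{example}
Let $(\A,\h,D)$ be a regular spectral triple with a real structure $\mathcal J$ satisfying the first order condition. Let $x_1,\ldots,x_N\in\A$ be commuting self-adjoint elements. Suppose that $[[D,x_j],x_k]=0$ and that each $\{[D,x_j],[D,x_k]\}$ is a smooth function of $x$. Then the operators $\mathcal Jx_j\mathcal J^{-1}$ generate a base algebra, even if the $x_j$ are not central. The circle under the noncommutative torus and the two-sphere under $\mathbb S^3_\theta$ arise in this way. The factorization over the two-sphere in \cite{BMS} leaves the constant remainder $\frac12$. A constant has Clifford degree $n=2$, so this remainder is $\Phi$. By uniqueness, no other choice of vertical operator or connection removes it.
\end{example}

\begin{example}
Let $N_\theta$ be the isospectral deformation \cite{CL} of a closed connected spin manifold $N$ along an isometric torus action. Invariant functions and their differentials are unaffected by the deformation. The invariant functions therefore form a base algebra, which is finitely generated by Schwarz's theorem \cite{Sch}. Its spectrum is the orbit space, and its rank at an orbit is the dimension of the corresponding stratum. Thus $M=X_{\mathrm{reg}}$ is the principal orbit space, which is the base used in \cite{KS3}.
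\end{example}

\subsection{Sharpness}
In these examples $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.

\begin{example}
The identities \eqref{eq:intro1} do not suffice without regularity. Let $I$ be an arc in $\mathbb S^1$, and consider $D=-i\partial_y\oplus(-i\sigma_3\partial_y)$ on $L^2(\mathbb S^1)\oplus L^2(I,\C^2)$, with the boundary condition $u_1=u_2$ at both ends of $I$. This is a spectral triple over $\A=C^\infty(\mathbb S^1)$ which satisfies \eqref{eq:intro1}. The spectral multiplicity is three on $I$ and one elsewhere, so $\h$ does not come from a locally trivial bundle over $\mathbb S^1$.
\end{example}

\begin{example}
The order of $[\n,S]$ in (F5) is optimal. On the two-torus take $D=-i\sigma_1\partial_y-ih(y)\sigma_2\partial_z$, with $h$ smooth, positive and not constant, and let the base be the $y$-circle. Then $S=-ih(y)\sigma_2\partial_z$ and $\n=\partial_y$, so that $[\n,S]=(h'/h)S$ is unbounded.
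\end{example}

\begin{example}
The metric hypothesis in Theorem~\ref{thm:base}(iii) cannot be dropped. Take $D=-i\sigma_1\partial_y+\sigma_2y$ on $L^2(\R,\C^2)$. Let $\A=\B$ be generated by the real and imaginary parts of $e^{iy}$ and $e^{i\alpha y}$, with $\alpha$ irrational. The Sobolev scale is that of the harmonic oscillator, and (B1)--(B3) hold. The spectrum $X$ is a two-torus and the rank is everywhere one, whereas $M$ is a single dense line.
\end{example}

\end{document}
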